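\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Large prime divisors of $n!+1$ for almost all $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $P(m)$ for the largest prime divisor of an integer $m>1$. Let $f(X)$ be a nonzero polynomial with integer coefficients and let $0<\lambda<1/2$. We prove that $P(n!+f(n))>\lambda n(\log n)^2/\log\log n$ on a set of integers $n$ of lower asymptotic density at least $1-2\lambda$. This improves a result of Lai, who obtained the bound $(1+9\log 2-\varepsilon)n$ on a set of positive lower density. The gain comes from estimating the $p$-adic orders of $n!+f(n)$ on average over $p$, by methods of Diophantine approximation.
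\end{abstract}

\maketitle

\section{Introduction}

Every prime divisor of $n!+1$ exceeds $n$. How much larger than $n$ must the largest one be? It is expected to be enormous as a rule, but the known unconditional lower bounds are only constant multiples of $n$.

Write $P(m)$ for the largest prime divisor of an integer $m>1$. In 1976, Erd\H{o}s and Stewart \cite{ES76} proved that $\limsup_{n\to+\infty}P(n!+1)/n>2$. Luca and Shparlinski \cite{LS05} obtained the lower bound $5/2$ for this upper limit, also with $n!+f(n)$ in place of $n!+1$, where $f(X)\in\mathbb{Z}[X]\setminus\{0\}$ is arbitrary. Stewart \cite{Ste04} reached $11/2$ in the case $f=1$. The best result that we know of is due to Lai \cite{Lai21}, who proved in 2021 that
\[ \limsup_{n\to+\infty}\frac{P(n!+f(n))}{n}\ge 1+9\log 2 \]
for every such $f$, and that $P(n!+f(n))>(1+9\log2-\varepsilon)n$ on a set of positive lower asymptotic density.

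Less is known if the bound is required for every large $n$. Luca and Shparlinski \cite{LS05} showed that $P(n!+1)>n+(1/4+o(1))\log n$, while Murty and Wong \cite{MW02} deduced from the $abc$ conjecture that $P(n!+1)>(1+o(1))n\log n$.

Our main result raises the order of magnitude in Lai's theorem.

\begin{theorem}\label{thm1}
For every $f(X)\in\mathbb{Z}[X]\setminus\{0\}$ we have
\[ \limsup_{n\to+\infty}\frac{P(n!+f(n))}{n(\log n)^2/\log\log n}\ge\frac12 . \]
More precisely, if $0<\lambda<1/2$, then the integers $n\ge3$ satisfying $n!+f(n)>1$ and
\[ P(n!+f(n))>\lambda\,\frac{n(\log n)^2}{\log\log n} \]
form a set of lower asymptotic density at least $1-2\lambda$.
\end{theorem}

In particular, if $\varepsilon(n)\to0$, then $P(n!+f(n))>\varepsilon(n)n(\log n)^2/\log\log n$ on a set of density $1$. So for almost all $n$ we surpass, unconditionally, the bound of Murty and Wong.

We in fact show that the small primes usually account for a small part of $n!+f(n)$. Let $[m]_y$ be the largest divisor of $m$ all of whose prime divisors are at most $y$.

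\begin{theorem}\label{thm2}
Let $f(X)\in\mathbb{Z}[X]\setminus\{0\}$. As $x\to+\infty$ we have, uniformly for $y\ge x$,
\[ \sum_{\substack{1\le n\le x\\ n!+f(n)>1}}\frac{\log\,[n!+f(n)]_y}{\log(n!+f(n))}\le(2+o(1))\frac{y\log\log x}{(\log x)^2}. \]
\end{theorem}

For example, for fixed $C$ only $O(x\log\log x/(\log x)^2)$ integers $n\le x$ satisfy $P(n!+1)\le Cn$. Hence $P(n!+1)>Cn$ even for almost all prime values of $n$.

Like the proofs in \cite{LS05,Ste04,Lai21}, ours estimates the contribution of each prime $p$ to the logarithm of a product of numbers $n!+f(n)$ with $n\le x$. Lai's bound for this contribution has order $x(\log x)^2$. We obtain $(2+o(1))x\log\log x$ on average over $p$, which is less than the trivial bound $x\log x$ for a single factor. There are two new ingredients. Lemma \ref{lem:tail} shows that, for each $p$, we may ignore all factors except one of maximal $p$-adic order. Lemma \ref{lem:key} bounds this maximal order for most $p$. Its starting point is that, if $p^k\mid n!+f(n)$ with $n$ near $m$ and $p$ near $z$, then the point
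\[ \bigl(-f(n)\,m!/n!,\ p-z\bigr), \]
which has small height, is $p$-adically close to the point $(m!,-z)$. A determinant argument shows that this cannot happen for many primes $p$.

The tools are classical. Playing two approximations against each other is the Thue--Siegel principle (see Bombieri \cite{Bom82}), and we carry it out with an interpolation determinant in the sense of Laurent \cite{Lau94}. The saving that we draw from small primes is a form of Fel'dman's use of integer-valued polynomials. Jaswal \cite{Jas26}, following Matsusaka and Bachmann, has recently used a determinant divisible by high powers of many primes to bound Fermat quotients on average, with an application to $P(a^n-b^n)$. The correlation argument in Lemma \ref{lem:nonzero} is modelled on work of Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}.

Theorem \ref{thm1} is surely far from the truth. We have not been able to prove that $P(n!+1)>n^{1+\delta}$ infinitely often for some $\delta>0$. Also, since we average over $n$, we do not obtain $P(n!+1)/n\to+\infty$ along all integers.

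\section{Preliminary lemmas and notations}

Fix $f(X)\in\mathbb{Z}[X]\setminus\{0\}$ and put $u_n=n!+f(n)$. Choose positive integers $n_0$ and $C_1$ such that, for $n\ge n_0$,
\begin{equation}\label{n0}
u_n>1,\qquad 0<|f(n)|\le n^{C_1},\qquad \frac{|f(n+1)|}{(n+1)!}<\frac{|f(n)|}{n!}.
\end{equation}
The letters $p$ and $q$ denote primes, $\ord_p$ is the $p$-adic order, and $\#S$ is the cardinality of a set $S$.

Throughout this section $x$ is sufficiently large, $L=\log x$, and $x\le y\le xL^2$. The meaning of ``sufficiently large'' and the estimates expressed by $\ll$, $O$ and $o$ may depend on $f$ and on parameters that are said to be fixed. They are uniform in everything else, and $o(1)$ refers to $x\to+\infty$. We put
\[ \mathcal N=\{n\in\mathbb{Z}:\ x/L^2<n\le x\},\qquad \mathcal P=\{p:\ x/L^3<p\le y\},\qquad K=\lfloor x^{1/100}\rfloor. \]
For $n\in\mathcal N$ and $p\in\mathcal P$, Stirling's formula gives
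\begin{equation}\label{sizes}
\log u_n=(1+o(1))nL,\qquad \log p=(1+o(1))L,\qquad \ord_p(u_n)\le 2n .
\end{equation}
For each $p\in\mathcal P$ we choose an integer $n(p)\in\mathcal N$ at which $\ord_p(u_n)$ attains its maximum on $\mathcal N$.

The first lemma is the basic divisibility used in \cite{LS05,Lai21}.

\begin{lemma}\label{lem:gap}
Let $n<n'$ be elements of $\mathcal N$. Every common divisor of $u_n$ and $u_{n'}$ divides $f(n)\,n'!/n!-f(n')$, which is a nonzero integer of absolute value at most $2x^{C_1+n'-n}$.
\end{lemma}

\begin{proof}
This integer equals $u_n\,n'!/n!-u_{n'}$. The other assertions follow from \eqref{n0}.
\end{proof}

\begin{lemma}[Siegel]\label{lem:siegel}
A system of at most $r/2$ homogeneous linear equations in $r$ unknowns, with integer coefficients of absolute value at most $B\ge1$, has a nonzero integer solution whose coordinates have absolute value at most $rB$.
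\end{lemma}

\begin{proof}
This is contained in \cite[Lemma 2.9.1]{BG06}.
\end{proof}

Apart from the prime number theorem, we need only the following analytic result.

\begin{lemma}[\cite{MRSTT}]\label{lem:exp}
Let $Q\ge2$, let $I\subset[Q,2Q]$ be an interval, and let $\tau$ be a real number with $0<|\tau|\le Q^3$. Then
\[ \sum_{q\in I}\exp(2\pi\mathrm{i}\tau/q)\ll\frac{Q}{\log Q}\left(\frac{Q}{|\tau|}+\frac1{\log Q}\right). \]
\end{lemma}

\begin{proof}
By part (i) of the proposition entitled ``Equidistribution estimate'' in \cite[\S1.3]{MRSTT}, the sum equals
\[ \int_I\exp(2\pi\mathrm{i}\tau/v)\frac{dv}{\log v}+O\left(\frac{Q}{(\log Q)^2}\right). \]
Integration by parts shows that the integral is $O(Q^2/(|\tau|\log Q))$.
\end{proof}

We use it to show that two adjacent products of consecutive integers satisfy no polynomial relation of small degree and height.

\begin{lemma}\label{lem:nonzero}
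Let $x^{0.48}\le h\le x$, and let $0\le a<b<c\le x$ be integers such that
\[ c-a\le3h,\qquad b-a\ge h/K,\qquad c-b\ge h/K, \]
and such that either $a=0$ or $a\ge h/K$. Let $F\in\mathbb{Z}[X_1,X_2]$ be a nonzero polynomial of degree at most $K$ in each variable, whose coefficients have absolute value at most $\exp(h/K^7)$. Then $F(b!/a!,\,c!/b!)\ne0$.
\end{lemma}

\begin{proof}
Put $h_1=b-a$, $h_2=c-b$, $Y_1=b!/a!$, $Y_2=c!/b!$ and $Q=h/K^4\ge x^{0.44}$. Let $\mathcal Q$ be the set of primes in $(Q,2Q]$. For $q\in\mathcal Q$ let
\[ j_1(q)=\lfloor b/q\rfloor-\lfloor a/q\rfloor,\qquad j_2(q)=\lfloor c/q\rfloor-\lfloor b/q\rfloor . \]
We have $|j_i(q)-h_i/q|<1$, so both numbers are positive. Call $q$ \emph{degenerate} if $w_1j_1(q)=w_2j_2(q)$ for some integers $1\le w_1,w_2\le K$. We claim that
\begin{equation}\label{nondeg}
\text{at least $\#\mathcal Q/50$ primes in $\mathcal Q$ are not degenerate.}
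\end{equation}

We may assume that a degenerate prime exists. A pair $(w_1,w_2)$ belonging to a degenerate prime satisfies $|w_1h_1-w_2h_2|\le4KQ$. For two such pairs we get
\[ |w_1w_2'-w_1'w_2|\,h_1\le8K^2Q<h_1, \]
so the pairs are proportional. Hence there is a single $\theta\in(0,1)$ such that
\[ g(q)=\theta j_1(q)-(1-\theta)j_2(q) \]
vanishes at all degenerate primes. With $\psi(v)=\lfloor v\rfloor-v+1/2$ and $\delta=\theta h_1-(1-\theta)h_2$, we have
\begin{equation}\label{g}
g(q)=\delta/q+\psi(b/q)-\theta\,\psi(a/q)-(1-\theta)\,\psi(c/q).
\end{equation}
Since $g$ has a zero in $\mathcal Q$, we have $|\delta|\le2Q$, and so $|g|\le3$ on $\mathcal Q$.

Write $\mathbb{E}$ for the average over $q\in\mathcal Q$. We shall bound $\mathbb{E}\,g(q)\sin(2\pi b/q)$ from below. If $h/(2K)\le|\tau|\le x^{1.3}$, then the sum in Lemma \ref{lem:exp} is $o(\#\mathcal Q)$ for every $I$. By partial summation, the term $\delta/q$ in \eqref{g} therefore contributes $o(1)$. So does the term $\psi(a/q)$ if $a=0$, because it is then constant.

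Now let $\tau$ be a nonzero member of $\{a,b,c\}$, so that $h/K\le\tau\le x$. Fix $J\ge1$ such that the Fourier sum $\psi_J(v)=\sum_{j=1}^J\sin(2\pi jv)/(\pi j)$ satisfies $\int_0^1|\psi-\psi_J|\le10^{-3}$. By Weyl's criterion the numbers $\tau/q$ become equidistributed modulo $1$, so
\[ \mathbb{E}\,|\psi(\tau/q)-\psi_J(\tau/q)|\le10^{-3}+o(1). \]
For $1\le j\le J$ we have
\[ \mathbb{E}\,\sin(2\pi j\tau/q)\sin(2\pi b/q)=\tfrac12\,\mathbb{E}\cos\bigl(2\pi(j\tau-b)/q\bigr)+o(1), \]
and this is $o(1)$ unless $|j\tau-b|<h/(2K)$. For $\tau=b$ the last inequality holds only when $j=1$. For $\tau=c$ it never holds. For $\tau=a$ it holds for at most one $j$, and then $j\ge2$. Consequently
\[ \mathbb{E}\,g(q)\sin(2\pi b/q)\ge\frac1{2\pi}-\frac1{4\pi}-2\cdot10^{-3}-o(1)>\frac{3}{50}. \]
As $|g|\le3$, this proves \eqref{nondeg}.

Next we discard the primes $q\in\mathcal Q$ such that $rq^2\in(a,c]$ for some integer $r$. Here $1\le r\le x/Q^2\le x^{0.12}$, and two primes with the same $r$ differ by at most $3h/(2Q)\le2K^4$. So only $O(x^{0.16})$ primes are discarded. Let $\mathcal Q'$ be the set of the remaining nondegenerate primes. By \eqref{nondeg}, $\sum_{q\in\mathcal Q'}\log q\gg Q$.

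For $q\in\mathcal Q'$ we have $\ord_q(Y_i)=j_i(q)$, so the numbers $Y_1^{i_1}Y_2^{i_2}$ with $0\le i_1,i_2\le K$ have pairwise distinct $q$-adic orders. Suppose that $F(Y_1,Y_2)=0$. Among the monomials occurring in $F$, the one of least $q$-adic order at $(Y_1,Y_2)$ must then have a coefficient divisible by $q$. Thus every $q\in\mathcal Q'$ divides the product of the nonzero coefficients of $F$. This gives $h/K^4=Q\ll(K+1)^2h/K^7$, which is false for large $x$.
\end{proof}

We can now dispose of all the orders except the maximal ones.

\begin{lemma}\label{lem:tail}
We have
\[ \sum_{p\in\mathcal P}\ \sum_{\substack{n\in\mathcal N\\ n\ne n(p)}}\ord_p(u_n)\ll x^{2-1/300}. \]
\end{lemma}

\begin{proof}
Let $S(p,k)=\{n\in\mathcal N:\ p^k\mid u_n\}$. The inner sum equals $\sum_{k\ge1}\max\{\#S(p,k)-1,0\}$. The $k$-th term here is the number of triples $n_1<n_2<n_3$ of consecutive elements of $\{0\}\cup S(p,k)$. It is nonincreasing in $k$ and vanishes for $k>2x$. Let $M(k,h)$ be the number of quadruples $(p,n_1,n_2,n_3)$, where $p\in\mathcal P$ and $(n_1,n_2,n_3)$ is such a triple with $h\le n_3-n_1<2h$. The sum in the lemma is then at most $\sum_{k,h}kM(k,h)$, where $k\le2x$ and $h\le x$ run over $1,2,4,8,\ldots$. There are $O(L^2)$ pairs $(k,h)$, so it suffices to prove that
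\begin{equation}\label{M}
kM(k,h)\ll x^2L/\sqrt K .
\end{equation}

Suppose first that $h\le x^{0.48}$. There are $O(xh)$ choices for $(n_2,n_3)$. By Lemma \ref{lem:gap} and \eqref{sizes}, each allows $O(h/k)$ primes $p$, and then $n_1$ is determined. Hence $kM(k,h)\ll xh^2\le x^{1.96}$, and \eqref{M} holds.

Suppose next that $k\le h/\sqrt K$. For a given $p$, the differences $n_3-n_1$ have sum at most $2x$. Hence $M(k,h)\le(2x/h)\#\mathcal P\ll x^2L/h$, and \eqref{M} holds again.

From now on let $h>x^{0.48}$, $k>h/\sqrt K$ and $M(k,h)>0$. By Lemma \ref{lem:gap} and \eqref{sizes}, distinct elements of $S(p,k)$ differ by at least $k/2$. It follows that $k\le4h$, and that distinct elements of $\{0\}\cup S(p,k)$ differ by at least $h/(2\sqrt K)$. Put $H=\lfloor h/K^9\rfloor$. Round $n_1,n_2,n_3$ down to multiples $a,b,c$ of $H$, and call $(a,b,c)$ the \emph{box} of the quadruple. The integers $a,b,c$ satisfy the hypotheses of Lemma \ref{lem:nonzero}, and different quadruples with the same box have different primes. The number of boxes is $O(xh^2/H^3)=O(xK^{27}/h)$. We claim that each box belongs to fewer than $s=\lceil K^2/2\rceil$ quadruples. This will give $kM(k,h)\ll xK^{29}\le x^{1.29}$, and hence \eqref{M}.

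Suppose that $s$ quadruples have the same box $(a,b,c)$, and put $Y_1=b!/a!$, $Y_2=c!/b!$. For each of these quadruples define
\[ \alpha_1=f(n_1)\frac{n_2!}{b!},\qquad \beta_1=f(n_2)\frac{n_1!}{a!},\qquad \alpha_2=f(n_2)\frac{n_3!}{c!},\qquad \beta_2=f(n_3)\frac{n_2!}{b!}, \]
where $f(n_1)$ is to be replaced by $-1$ if $n_1=0$. These are nonzero integers of absolute value at most $x^{C_1+H}\le x^{2H}$. By Lemma \ref{lem:gap} (or directly from $p^k\mid u_{n_2}$, for the first congruence when $n_1=0$),
\begin{equation}\label{cong}
\alpha_1Y_1\equiv\beta_1\pmod{p^k},\qquad \alpha_2Y_2\equiv\beta_2\pmod{p^k}.
\end{equation}
We seek $F\in\mathbb{Z}[X_1,X_2]$, of degree at most $K$ in each variable, such that
\[ (\alpha_1\alpha_2)^KF(\beta_1/\alpha_1,\beta_2/\alpha_2)=0 \]
for all $s$ quadruples. These are $s$ equations in $(K+1)^2\ge2s$ unknowns, with integer coefficients of absolute value at most $x^{4KH}$. Lemma \ref{lem:siegel} gives a solution $F\ne0$ whose coefficients have absolute value at most $(K+1)^2x^{4KH}\le\exp(h/K^7)$. By Lemma \ref{lem:nonzero} the integer $F(Y_1,Y_2)$ is nonzero. Since $Y_1Y_2\le x^{3h}$, we have
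\[ \log|F(Y_1,Y_2)|\le4KhL . \]
On the other hand, \eqref{cong} shows that $p^k\mid(\alpha_1\alpha_2)^KF(Y_1,Y_2)$, while $\ord_p((\alpha_1\alpha_2)^K)\le5KH\le k/2$. So $s$ distinct primes of $\mathcal P$ divide $F(Y_1,Y_2)$, each to order at least $k/2$, and
\[ \log|F(Y_1,Y_2)|\gg skL\gg K^{3/2}hL . \]
The two bounds are incompatible for large $x$. This proves the claim and the lemma.
\end{proof}

For the maximal orders we need a zero estimate. Its proof is Thue's Wronskian argument.

\begin{lemma}\label{lem:zero}
Let $d,D,A,s,\mu$ be positive integers with $A\ge d$. Let $a_1,\ldots,a_s$ be distinct rational numbers, and let $\xi_1,\ldots,\xi_s$ be rational numbers among which no value occurs more than $\mu$ times. Suppose that $F\in\mathbb{Q}[X,Z]$ is nonzero, that $\deg_XF<d$ and $\deg_ZF<D$, and that $(Z-a_\nu)^A$ divides $F(\xi_\nu,Z)$ for every $\nu$. Then
\[ (s-d\mu)(A-d)\le dD . \]
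\end{lemma}

\begin{proof}
Write $F=\sum_{i<d}G_i(Z)X^i$, and let $V$ be the vector space over $\mathbb{Q}$ spanned by the $G_i$. The Wronskian $W$ of a basis of $V$ is a nonzero polynomial of degree at most $dD$, and a change of basis multiplies it by a nonzero constant. The polynomial $F(\xi,Z)$ is zero for fewer than $d$ values of $\xi$. So for at least $s-d\mu$ indices $\nu$ the polynomial $F(\xi_\nu,Z)$ belongs to some basis of $V$. Its derivatives of order less than $d$ are divisible by $(Z-a_\nu)^{A-d}$, and hence so is $W$. Counting the zeros of $W$ gives the result.
\end{proof}

We come to the main lemma.

\begin{lemma}\label{lem:key}
Fix real numbers $0<\beta<t$, and put $\Delta=\lfloor\sqrt x\rfloor$. Let $m\in\mathcal N$ and let $z$ be an integer with $0\le z\le y$. Then fewer than $\Delta L^{-\beta}$ primes $p\in\mathcal P\cap(z,z+\Delta]$ satisfy
\[ \ord_p(u_n)\ge tm\,\frac{\log L}{L}\qquad\text{for some } n\in\mathcal N\cap[m,\,m+m/L]. \]
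\end{lemma}

\begin{proof}
Since $\beta<t$, we can fix a positive integer $U$, and then an integer $d>U$, such that
\begin{equation}\label{Ud}
\left(1+\frac1U\right)\beta<\left(1-\frac{3(U+1)}{d}\right)t .
\end{equation}
Put
\[ s=\lceil\Delta L^{-\beta}\rceil,\qquad k=\left\lceil tm\,\frac{\log L}{L}\right\rceil,\qquad D=(U+1)m,\qquad R=dD,\qquad A=\lceil4R/s\rceil . \]
Then $s$ and $A$ tend to infinity, and
\begin{equation}\label{par}
s\le\sqrt x,\qquad As\ll m,\qquad A=o(k),\qquad k=o(m).
\end{equation}

Suppose that the lemma is false. Then there are distinct primes $p_1,\ldots,p_s\in\mathcal P\cap(z,z+\Delta]$ and integers $n_1,\ldots,n_s\in\mathcal N\cap[m,m+m/L]$ with $p_\nu^k\mid u_{n_\nu}$. Let
\[ N=m!,\qquad c_\nu=\frac{n_\nu!}{m!},\qquad \xi_\nu=-\frac{f(n_\nu)}{c_\nu},\qquad a_\nu=p_\nu-z . \]
Thus $1\le a_\nu\le\Delta$, both $c_\nu$ and $|f(n_\nu)|$ are at most $\exp(m)$, and
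\begin{equation}\label{close}
c_\nu(\xi_\nu-N)=-u_{n_\nu},\qquad a_\nu-(-z)=p_\nu .
\end{equation}
By \eqref{n0}, $\xi_\nu$ determines $n_\nu$. By \eqref{sizes}, a given $u_{n_\nu}$ is divisible by the $k$-th powers of only $O(m/k)=o(L)$ primes of $\mathcal P$. So no value occurs more than $\mu=\lfloor L\rfloor$ times among the $\xi_\nu$.

\smallskip
\emph{The determinant.} Consider the space of polynomials $F\in\mathbb{Q}[X,Z]$ with $\deg_XF<d$ and $\deg_ZF<D$. It has dimension $R$. We identify a linear form on this space with the row of its values at the monomials $X^iZ^l$ ($0\le i<d$, $0\le l<D$). Write $F_{i,j}=\partial_X^i\partial_Z^jF/(i!\,j!)$. We use two kinds of rows, both with integer entries:
\begin{align*}
&\text{first kind:}&& F\mapsto F_{i,j}(N,-z)&&(i,j\ge0,\ \ ik+j<Uk),\\
&\text{second kind:}&& F\mapsto c_\nu^d\,F_{0,j}(\xi_\nu,a_\nu)&&(1\le\nu\le s,\ \ 0\le j<A).
\end{align*}
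There are $R_1=kU(U+1)/2$ rows of the first kind. Since $U<d$ and $Uk\le D$, they are distinct coordinate forms for the basis $(X-N)^i(Z+z)^l$, and so they are linearly independent. Since
\[ (s-d\mu)(A-d)>sA/4\ge dD, \]
Lemma \ref{lem:zero} shows that no nonzero $F$ is annihilated by all rows of the second kind. These rows therefore span the dual space. Hence we can choose $R_2=R-R_1$ of them which, together with all rows of the first kind, form a nonsingular $R\times R$ matrix. Its determinant $\mathcal D$ is a nonzero integer. Note that $R_2=(1+o(1))R$ by \eqref{par}.

\smallskip
\emph{The size of $\mathcal D$.} In the column of $X^iZ^l$, a row of the first kind has an entry of absolute value at most $2^{d+D}N^dy^D$, and a row of the second kind has an entry of absolute value at most $2^D\exp(dm)\Delta^l$. The sum of $l$ over all columns is at most $RD/2$. Therefore
\[ |\mathcal D|\le R!\,\bigl(2^{d+D}\exp(dm)\bigr)^R\,(N^dy^D)^{R_1}\,\Delta^{RD/2}. \]
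We have $\log N\le mL$, $\log y\le2L$ and $R_1m/D=Uk/2$. It follows that
\begin{equation}\label{upper}
\frac{\log|\mathcal D|}{R}\le\frac D2\log\Delta+\frac{UkL}{2}+\frac{2R_1L}{d}+O(m).
\end{equation}

\smallskip
\emph{Divisibility by the primes $p_\nu$.} By Taylor's formula at $(N,-z)$ and \eqref{close},
\[ c_\nu^d\,F_{0,j}(\xi_\nu,a_\nu)=\sum_{0\le i<d}\ \sum_{j\le l<D}c_\nu^{d-i}(-u_{n_\nu})^i\binom lj p_\nu^{\,l-j}\,F_{i,l}(N,-z). \]
The terms with $ik+l<Uk$ are integer multiples of rows of the first kind, and we may remove them without changing $\mathcal D$. In every other term the coefficient of $F_{i,l}(N,-z)$ is divisible by $p_\nu^{ik+l-j}$, and hence by $p_\nu^{Uk-A}$. So each of the $R_2$ chosen rows of the second kind contributes a factor $p_\nu^{Uk-A}$ to $\mathcal D$. By \eqref{sizes} and \eqref{par},
\begin{equation}\label{large}
\frac1R\sum_{\nu=1}^s\ord_{p_\nu}(\mathcal D)\log p_\nu\ge(1+o(1))\,UkL .
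\end{equation}

\smallskip
\emph{Divisibility by small primes.} Let $q\le s$. For $0\le\rho<q$, let $r_\rho$ be the number of chosen rows of the second kind with $a_\nu\equiv\rho\pmod q$. By Taylor's formula at $(0,\rho)$, such a row is given by
\[ c_\nu^d\,F_{0,j}(\xi_\nu,a_\nu)=\sum_{0\le i<d}\ \sum_{j\le l<D}c_\nu^{d-i}(-f(n_\nu))^i\binom lj(a_\nu-\rho)^{l-j}\,F_{i,l}(0,\rho). \]
The rows $F\mapsto F_{i,l}(0,\rho)$ have integer entries, and the coefficient of $F_{i,l}(0,\rho)$ has $q$-adic order at least $l-A+1$. Insert these expressions in $\mathcal D$ and expand by multilinearity. In a nonzero term, the $r_\rho$ rows of the class $\rho$ must use distinct pairs $(i,l)$. Each $l$ then occurs at most $d$ times in this class, so the sum of its indices $l$ is at least
\[ \sum_{w=0}^{r_\rho-1}\left\lfloor\frac wd\right\rfloor\ge\frac{r_\rho^2}{2d}-r_\rho . \]
Since $\sum_\rho r_\rho=R_2$, the Cauchy--Schwarz inequality gives
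\[ \ord_q(\mathcal D)\ge\sum_{\rho=0}^{q-1}\left(\frac{r_\rho^2}{2d}-Ar_\rho\right)\ge\frac{R_2^2}{2dq}-AR . \]
We multiply by $\log q$ and sum, using $\sum_{q\le s}(\log q)/q=\log s+O(1)$ and $\sum_{q\le s}\log q\ll s$. In view of $R_2^2\ge R^2-2RR_1$ and \eqref{par}, we obtain
\begin{equation}\label{small}
\frac1R\sum_{q\le s}\ord_q(\mathcal D)\log q\ge\frac D2\log s-\frac{R_1L}{d}-O(m).
\end{equation}

\smallskip
\emph{Conclusion.} Every $p_\nu$ exceeds $s$, and $\mathcal D\ne0$. So the left sides of \eqref{large} and \eqref{small} have sum at most $(\log|\mathcal D|)/R$. Comparing with \eqref{upper}, we find that
\[ (1+o(1))\frac{UkL}{2}\le\frac D2\log\frac{\Delta}{s}+\frac{3R_1L}{d}+O(m). \]
Here $\log(\Delta/s)\le\beta\log L$ and $kL=(t+o(1))m\log L$. Division by $(Um\log L)/2$ yields
\[ t\le\left(1+\frac1U\right)\beta+\frac{3(U+1)}{d}\,t+o(1), \]
which contradicts \eqref{Ud} for large $x$.
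\end{proof}

\begin{corollary}\label{cor}
Fix real numbers $0<\beta<t$. The number of primes $p\in\mathcal P$ such that
\[ \frac{\ord_p(u_n)}{n}\ge t\,\frac{\log L}{L}\qquad\text{for some } n\in\mathcal N \]
is $O(yL^{1-\beta}\log L)$.
\end{corollary}

\begin{proof}
Cover $\mathcal N$ by $O(L\log L)$ intervals $[m,m+m/L]$ with $m\in\mathcal N$, and cover $(0,y]$ by $O(y/\Delta)$ intervals $(z,z+\Delta]$ with integers $0\le z\le y$. Then apply Lemma \ref{lem:key} to each pair $(m,z)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We begin with Theorem \ref{thm2}. Denote the sum in it by $\Sigma$. Each term is at most $1$, so the theorem is trivial for $y>xL^2$. We may therefore assume that $x\le y\le xL^2$ and use the notation of the previous section. The integers $n\le x/L^2$ contribute at most $x/L^2$ to $\Sigma$.

Let $n\in\mathcal N$ and $p\le x/L^3$. Then
\[ \ord_p(n!)\log p\ge\frac{n\log p}{2p}\ge\frac L2\log\frac{x}{L^3}>C_1L\ge\log|f(n)| , \]
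so $\ord_p(u_n)=\ord_p(f(n))$. Together, these primes contribute at most $C_1L$ to $\log\,[u_n]_y$, and hence $O(L)$ to $\Sigma$. By \eqref{sizes} it follows that
\[ \Sigma\le(1+o(1))\sum_{p\in\mathcal P}\sum_{n\in\mathcal N}\frac{\ord_p(u_n)}{n}+O\left(\frac{x}{L^2}\right). \]
By Lemma \ref{lem:tail}, the terms with $n\ne n(p)$ contribute $O(x^{1-1/300}L^2)$. Writing $w_p=\ord_p(u_{n(p)})/n(p)$, we get
\begin{equation}\label{Sigma}
\Sigma\le(1+o(1))\sum_{p\in\mathcal P}w_p+O\left(\frac{x}{L^2}\right).
\end{equation}

Fix $\varepsilon\in(0,1)$. We divide the primes $p\in\mathcal P$ into three classes according to the size of $w_p$. By the prime number theorem $\#\mathcal P\le(1+o(1))y/L$. So the primes with $w_p<(2+2\varepsilon)(\log L)/L$ contribute at most
\[ (2+2\varepsilon+o(1))\frac{y\log L}{L^2} \]
to the sum in \eqref{Sigma}. By Corollary \ref{cor} with $(\beta,t)=(2+\varepsilon,2+2\varepsilon)$, the primes with $(2+2\varepsilon)(\log L)/L\le w_p<5(\log L)/L$ contribute
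\[ O\left(\frac{y(\log L)^2}{L^{2+\varepsilon}}\right). \]
Finally, $w_p\le2$ by \eqref{sizes}, so Corollary \ref{cor} with $(\beta,t)=(4,5)$ shows that the remaining primes contribute $O(yL^{-3}\log L)$. The last two contributions and the error term in \eqref{Sigma} are all $o(yL^{-2}\log L)$. Thus
\[ \Sigma\le(2+2\varepsilon+o(1))\frac{y\log L}{L^2}. \]
Since $\varepsilon$ is arbitrary, Theorem \ref{thm2} follows.

To deduce Theorem \ref{thm1}, fix $0<\lambda<1/2$ and take $y=\lambda x(\log x)^2/\log\log x$. The function $v\mapsto v(\log v)^2/\log\log v$ is eventually increasing and tends to infinity. So for large $x$, every integer $n$ with $3\le n\le x$ that satisfies
\[ u_n>1\qquad\text{and}\qquad P(u_n)\le\lambda\,\frac{n(\log n)^2}{\log\log n} \]
has $[u_n]_y=u_n$, and contributes exactly $1$ to $\Sigma$. By Theorem \ref{thm2} there are at most $(2\lambda+o(1))x$ such integers. As $u_n>1$ for all $n\ge n_0$, the set in Theorem \ref{thm1} has lower asymptotic density at least $1-2\lambda$. In particular it is infinite, and letting $\lambda$ tend to $1/2$ gives the bound for the upper limit. This proves Theorem \ref{thm1}. \qed

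\end{document}
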